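\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\operatorname{\mathsf{D}}}
\def\db{\operatorname{\mathsf{D^b}}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\gt{\operatorname{gt}}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\level{\operatorname{level}}
\def\m{\mathfrak{m}}
\def\OO{\mathcal{O}}
\def\perf{\operatorname{\mathsf{perf}}}
\def\RG{\mathrm{R}\Gamma}
\def\smd{\operatorname{\mathsf{smd}}}
\def\spec{\operatorname{Spec}}
\def\T{\mathcal{T}}
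\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\ZZ{\mathbb{Z}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\newcommand{\Gen}[3]{\overline{\langle #1\rangle}{}_{#2}^{\,#3}}

\begin{document}
\title{The Rouquier dimension of non-separated schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that tripling one closed point of a $d$-dimensional variety makes the Rouquier dimension of its derived category at least $2d$, and that the value is exactly $2d$ for affine space with three origins. Hence the equality conjectured by Orlov does not extend to all smooth schemes. In contrast, we show that the strong generation theorems of Neeman and Aoki hold without any separatedness assumption.
\end{abstract}
\maketitle

\section{Introduction}
A triangulated category has a strong generator if all of its objects can be obtained from a single one with a bounded number of cones. The best possible bound is its Rouquier dimension \cite{BV,Rou}; we recall the details in Definition \ref{def_dim}.

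For a scheme $X$, let $\D(X)$ be the derived category of complexes with quasi-coherent cohomology and $\perf(X)$ the subcategory of perfect complexes. When $X$ is noetherian, $\db(X)$ stands for the bounded derived category of coherent sheaves. The subject of this paper is how strong generation and Rouquier dimension behave when a scheme is glued from open subschemes. The basic results for separated schemes are as follows.

\begin{thm}[Neeman, Aoki, Rouquier, Olander, Letz]\label{prev}
Let $X$ be a separated noetherian scheme of finite dimension $d$.
\begin{enumerate}[\rm(1)]
\item
The category $\perf(X)$ has a strong generator if and only if $X$ is regular. The category $\db(X)$ has one if $X$ is quasi-excellent.
\item
If $X$ is smooth and quasi-projective over a field, then $d\le\dim\db(X)\le2d$.
\item
If $X$ is regular and quasi-affine, then $\dim\db(X)=d$.
\end{enumerate}
\end{thm}

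The first half of (1) is due to Neeman \cite{Nee21}, who thereby settled a conjecture of Bondal and Van den Bergh. The second half is due to Aoki \cite{Aoki}. Assertion (2) is Rouquier's \cite{Rou}, and Orlov \cite{Orl} conjectured that its first inequality is always an equality. He proved this for curves, and it is known for toric varieties \cite{FH}, among others. In (3), the upper bound is due to Olander \cite{Ola} and the lower bound to Letz \cite{L}. Mifune \cite{Mif} has since extended the lower bound to all commutative noetherian rings.

These results leave two problems. The first is whether (1) holds when $X$ is not separated. The strongest result on this that we know of is Jatoba's \cite{Jat}, which extends Neeman's theorem to certain schemes admitting a separator. The second is whether the value of the dimension is a local matter, so that the equality in (3) would hold for every regular scheme. There is evidence that it should. Olander \cite{Ola} showed that on any regular noetherian scheme of dimension $d$ with affine diagonal, $d$ cones suffice if countably many line bundles are allowed as generators. Lank and Olander \cite{LO} proved that the dimension is invariant under \'etale covers of affine schemes with a dualizing complex.

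We settle both problems. Our main result answers the second one in the negative.

\begin{thm}[Corollary \ref{dim}]\label{mthm_int}
Let $Y$ be an integral noetherian scheme and $y$ a closed point with $d=\dim\OO_{Y,y}>0$. Let $X$ be obtained by gluing three copies of $Y$ along $Y\setminus\{y\}$. Then
\[
2d\le\dim\db(X).
\]
Equality holds if $Y$ is a regular affine scheme of dimension $d$.
\end{thm}

Thus affine $d$-space with three origins has Rouquier dimension $2d$, although each of its three charts has Rouquier dimension $d$. The scheme $X$ is not separated, so this does not contradict Orlov's conjecture in its original quasi-projective form. It shows that a proof of the conjecture cannot use only local properties of $X$. The first problem has a positive answer.

\begin{thm}[Corollary \ref{local} and Theorem \ref{smooth}]\label{fin_int}
Let $X$ be a quasi-compact quasi-separated scheme.
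\begin{enumerate}[\rm(1)]
\item
The existence of a strong generator of $\perf(X)$ can be checked on an open cover. The same holds for $\db(X)$ when $X$ is noetherian. In particular, Theorem \ref{prev}(1) is true without separatedness.
\item
The category $\D(X)$ is approximable in the sense of Neeman.
\item
If $X$ is smooth of dimension $d$ over a field, then $\dim\db(X)\le d(d+2)$.
\end{enumerate}
\end{thm}

For separated schemes, (2) is a theorem of Neeman \cite{Nee18}.

The lower bound in Theorem \ref{mthm_int} follows the strategy of Mifune \cite{Mif}, which builds on that of Letz \cite{L}. Given a generator, one takes the Koszul complex on sufficiently high powers of a system of parameters, forms a chain of ghost maps from it, and uses a big Cohen--Macaulay algebra to see that the composite survives. The new point is that the two extra copies of $y$ produce two such chains. One controls the morphisms into a certain perfect complex and the other controls the morphisms out of it, so that their lengths add up. We also use generic freeness, as in \cite{Rou}, and the upper bound relies on a filtration from \cite{Ola}. For Theorem \ref{fin_int} we follow Neeman \cite{Nee21} in reducing to the direct image of the structure sheaf of an open subscheme. What replaces separatedness is the splitting in Lemma \ref{lem_split}.

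Theorem \ref{mthm_int} is proved in Section 2 and Theorem \ref{fin_int} in Section 3. Section 4 contains examples.

\begin{conv}
All schemes are quasi-compact and quasi-separated. The functors $\otimes$, $f^*$ and $f_*$ are derived, and $(-)^\vee$ is the dual of a perfect complex. We identify $\D(\spec R)$ with the derived category of $R$. The fiber of a morphism is its cone shifted by $[-1]$.
\end{conv}

\section{Proof of the main theorem}
We first fix our notation for generation in triangulated categories.

\begin{dfn}\label{def_dim}
Let $\T$ be a triangulated category and $G$ an object of $\T$.
\begin{enumerate}[\rm(1)]
\item
For classes $\X,\Y$ of objects, $\X\ast\Y$ is the class of objects $E$ admitting an exact triangle $A\to E\to B\to$ with $A\in\X$ and $B\in\Y$. We write $\X^{\ast n}$ for the $n$-fold product, and $\smd\X$ for the class of direct summands of objects of $\X$.
\item
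Let $\gen{G}{1}$ consist of the direct summands of finite direct sums of shifts of $G$, and put $\gen{G}{n}=\smd(\gen{G}{1}^{\ast n})$. Then $\gen{G}{m+n}=\smd(\gen{G}{m}\ast\gen{G}{n})$.
\item
The {\em level} $\level^G M$ of an object $M$ is the least $n$ with $M\in\gen{G}{n}$. The {\em generation time} $\gt(G)$ is the supremum of $\level^GM-1$ over all $M\in\T$, and $G$ is a {\em strong generator} if it is finite.
\item
The {\em Rouquier dimension} $\dim\T$ is the infimum of $\gt(G)$ over all $G\in\T$.
\end{enumerate}
\end{dfn}

Two formal facts will be needed. The first is the ghost lemma.

\begin{lem}\label{lem_formal}
Let $\T$ be a triangulated category.
\begin{enumerate}[\rm(1)]
\item
Let $H_0\to H_1\to\cdots\to H_n$ be natural transformations between cohomological functors on $\T$, all covariant or all contravariant. If each transformation vanishes on all shifts of $G$, then their composite vanishes on $\gen{G}{n}$.
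\item
Let $F'\to F\to C\to$ be an exact triangle and $u:F\to M$ a morphism. If the composite $F'\to F\to M$ factors through an object $A$, then $u$ factors through an object of $\{A\}\ast\{C\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is \cite[Lemma 4.11]{Rou}. For (2), let $N$ be the homotopy pushout of $A\leftarrow F'\to F$. There is an exact triangle $A\to N\to C\to$. The morphisms $A\to M$ and $u$ agree on $F'$, so $u$ factors through $N$.
\end{proof}

For the rest of this section, let $Y$, $y$, $d$ and $X$ be as in Theorem \ref{mthm_int}. Denote by $U_1,U_2,U_3\subseteq X$ the three copies of $Y$, by $o_a\in U_a$ the copy of $y$, and by $\pi:X\to Y$ the projection. Put $(R,\m)=\OO_{Y,y}$ and fix a system of parameters $x_1,\ldots,x_d$ of $R$.

For $N>0$, let $K$ be the Koszul complex on $x^N=x_1^N,\ldots,x_d^N$. Let $K^{(a)}$ be its direct image under $\spec R\to U_a\subseteq X$. This is a perfect complex supported at $o_a$. Let $I^{(a)}$ be the fiber of the morphism $\OO_X\to K^{(a)}$ induced by $R\to K$. The morphism $I^{(a)}\to\OO_X$ is an isomorphism away from $o_a$. We shall show that the perfect complex
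\[
F_N=I^{(2)}\otimes(I^{(3)})^\vee
\]
has large level when $N$ is large.

Fix a big Cohen--Macaulay algebra $B$, that is, a commutative $R$-algebra on which $x_1,\ldots,x_d$ is a regular sequence; in particular $B\ne(x_1,\ldots,x_d)B$. Such an algebra exists by \cite{HH,Andre}, and one may take $B=R$ if $R$ is Cohen--Macaulay. Set $H=H^d_\m(B)$.

\begin{lem}\label{lem_alg}
\begin{enumerate}[\rm(1)]
\item
One has $K\otimes B\cong B/(x^N)B$ and $\RG_\m B\cong H[-d]$. The complex $K\otimes H$ has homology only in degree $d$.
\item
For each nonzero $h\in R$ there exists $N>0$ such that $h\notin(x^N)B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each sequence $x^N$ is $B$-regular. This gives the first isomorphism, and also the second, because $\RG_\m B$ is the colimit of the Koszul cochain complexes of $B$ on the $x^N$. As the homology of $K$ is $\m$-torsion, we get $K\otimes H[-d]\cong K\otimes\RG_\m B\cong B/(x^N)B$.

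(2) We have $H=\varinjlim B/(x^N)B$. The transition maps are injective since the sequence is regular, so $H\ne0$. The functor $H^d_\m$ is right exact, and it vanishes on $R/hR$-modules because $\dim R/hR<d$. Hence $H=hH$, and so $hH\ne0$. If $h$ belonged to every ideal $(x^N)B$, it would annihilate $H$.
\end{proof}

Suppose now that $Y=\spec R$. For $0\le i\le d$, let $K_{\le i}$ be the subcomplex of $K$ in homological degrees at most $i$. For $a\in\{2,3\}$, let $E_i^{(a)}$ be the fiber of the natural morphism $\pi^*K_{\le i}\to K^{(a)}$. The inclusions $K_{\le i}\to K_{\le i+1}$ and the identity of $K^{(a)}$ extend to morphisms of exact triangles. This gives a chain
\[
I^{(a)}=E_0^{(a)}\to E_1^{(a)}\to\cdots\to E_d^{(a)},
\]
whose restriction to $U_1$ is $R=K_{\le0}\to K_{\le1}\to\cdots\to K_{\le d}=K$. The next lemma says that, after tensoring with $B$, these are ghost maps on $V_a=U_1\cup U_a$.

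\begin{lem}\label{lem_ghost}
Assume $Y=\spec R$. For $a\in\{2,3\}$ and $0\le i<d$, the map
\[
H^*(V_a,E_i^{(a)}\otimes\pi^*B)\to H^*(V_a,E_{i+1}^{(a)}\otimes\pi^*B)
\]
is zero.
\end{lem}
\begin{proof}
The complement of $o_1$ in $V_a$ is $U_a$, and $E_i^{(a)}$ restricts to $(K/K_{\le i})[-1]$ on $U_a$. So for $0\le i\le d$ there is an exact triangle
\[
\RG_\m(K_{\le i}\otimes B)\to\RG(V_a,E_i^{(a)}\otimes\pi^*B)\to(K/K_{\le i})\otimes B[-1]\to.
\]
By Lemma \ref{lem_alg}(1), the left term is $K_{\le i}\otimes H[-d]$, and it has cohomology only in degree $d-i$. By the same lemma, the right term has cohomology only in degree $-i$, and it is zero for $i=d$. Thus the source of our map lives in the degrees $d-i$ and $-i$, and the target in the degrees $d-i-1$ and $-i-1$. This proves the assertion when $d\ge2$.

Let $d=1$, so that $i=0$. The target is $B/x_1^NB$, placed in degree zero. An element of degree zero of the source is a pair $(b,b')\in B\times B$ with $b=x_1^Nb'$ in $B[1/x_1]$, and it is sent to the class of $b$. Since $x_1$ is $B$-regular, we have $b\in x_1^NB$.
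\end{proof}

We can now prove the lower bound. It is obtained by applying the chain on $V_2$ to morphisms into $F_N$, and the chain on $V_3$ to morphisms out of $F_N$.

\begin{thm}\label{mthm}
For every $G\in\db(X)$ there exists $N>0$ such that $\level^GF_N\ge2d+1$. In particular, $\gt(G)\ge2d$.
\end{thm}
\begin{proof}
Levels do not increase under restriction to $X\times_Y\spec R$, so we may assume $Y=\spec R$.

Let $\eta$ be the generic point of $X$ and $Q$ the fraction field of $R$. For $M,M'\in\db(X)$ we have $\Hom(M,M')\otimes_RQ\cong\Hom_Q(M_\eta,M'_\eta)$. Choose a finite direct sum $P$ of shifts of $\OO_X$ with $P_\eta\cong G_\eta$. Clearing denominators, we find a nonzero $h\in R$ such that $h\cdot1_G$ factors through $P$. By Lemma \ref{lem_alg}(2), we can choose $N$ so that
\begin{equation}\label{choice}
h^{2d}\notin(x^N)B.
\end{equation}
Put $F=F_N$. We have $F|_{U_1}=R$, and this identification extends to isomorphisms $F|_{V_2}\cong E_0^{(2)}|_{V_2}$ and $F^\vee|_{V_3}\cong E_0^{(3)}|_{V_3}$. Let $\varepsilon:R\to K\otimes B$ be the natural morphism. We claim that the following hold for every $M\in\gen{G}{d}$.
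\begin{enumerate}[\rm(a)]
\item
For each $\alpha:M\to F$, the morphism $h^d\varepsilon\circ\alpha|_{U_1}:M|_{U_1}\to K\otimes B$ is zero.
\item
For each $\beta:F\to M$, the morphism $h^d(\beta|_{U_1}\otimes\varepsilon):R\to M|_{U_1}\otimes K\otimes B$ is zero.
\end{enumerate}

To see this, consider for $0\le i\le d$ the cohomological functors on $\db(X)$ given by
\[
M\mapsto\Hom_{V_2}(M,E_i^{(2)}\otimes\pi^*B),\qquad M\mapsto H^0(V_3,M\otimes E_i^{(3)}\otimes\pi^*B).
\]
In both cases, the natural transformation from the $i$-th functor to the next one vanishes on all shifts of $\OO_X$ by Lemma \ref{lem_ghost}. Since $h\cdot1_G$ factors through $P$, its product with $h$ vanishes on all shifts of $G$. By Lemma \ref{lem_formal}(1), the composite of the $d$ transformations, multiplied by $h^d$, vanishes on $\gen{G}{d}$. Now $\alpha$ defines an element of the first functor for $i=0$. Viewed as a section of $M\otimes F^\vee$, the morphism $\beta$ defines an element of the second. Restricting their images to $U_1$ gives (a) and (b).

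Suppose that $F\in\gen{G}{2d}$. Then there are morphisms $s:F\to M$ and $r:M\to F$ with $rs=1_F$, and an exact triangle
\[
M'\xrightarrow{\ u\ }M\xrightarrow{\ v\ }M''\to
\]
with $M',M''\in\gen{G}{d}$. From now on we restrict all morphisms to $U_1$. By (a) applied to $ru$, there is a morphism $\varphi:M''|_{U_1}\to K\otimes B$ with $h^d\varepsilon r=\varphi v$. Hence $\beta=vs$ satisfies $\varphi\beta=h^d\varepsilon$. By (b) we have $h^d(\beta\otimes\varepsilon)=0$. Composing with $\varphi\otimes1$, we obtain $h^{2d}(\varepsilon\otimes\varepsilon)=0$. This says that $h^{2d}(1\otimes1)=0$ in the module
\[
H^0(K\otimes B\otimes K\otimes B)=\operatorname{Tor}_0^R(B/(x^N)B,\,B/(x^N)B).
\]
Applying the multiplication of $B/(x^N)B$ yields $h^{2d}\in(x^N)B$, contrary to \eqref{choice}.
\end{proof}

In the regular affine case, the structure sheaf attains this bound.

\begin{prop}\label{upper}
If $Y=\spec A$ is regular of dimension $d$, then $\db(X)=\gen{\OO_X}{2d+1}$.
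\end{prop}
\begin{proof}
Put $Y^\circ=Y\setminus\{y\}$, which we also regard as an open subscheme of $X$. Let $F\in\db(X)$. If $f\in A$ vanishes at $y$, then $H^*(X,F)[1/f]\cong H^*(\spec A[1/f],F)$, and finitely many of these open subsets cover $Y^\circ$. Hence there is a morphism from a finite direct sum of shifts of $\OO_X$ to $F$ which is surjective on cohomology sheaves over $Y^\circ$. Taking cones and repeating, we obtain
\[
F=F_0\to F_1\to\cdots\to F_d,
\]
in which each morphism is zero on cohomology sheaves over $Y^\circ$. The fiber $F'$ of the composite $\psi:F\to F_d$ lies in $\gen{\OO_X}{d}$.

Let $Z\subseteq Y$ consist of $y$ and the primes of height $d$ associated to some cohomology module of $F|_{U_1}$. This is a finite set of closed points. Put $W=Y\setminus Z$. Let $L$ be a cohomology module of $F|_{U_1}$ and $L'$ a finitely generated $A$-module. We claim that $\Ext^p_W(L,L')=0$ for all $p\ge d$.

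It is enough to show that $H^i(W,\Ext^j_A(L,L'))=0$ whenever $i+j\ge d$. For $i=0$ this holds because $L$ has projective dimension less than $d$ at each point of $W$. For $i>0$ the group is $H^{i+1}_Z(\Ext^j_A(L,L'))$. It vanishes because the module $\Ext^j_A(L,L')$ has dimension at most $d-j\le i$.

By \cite[Proposition 1]{Ola}, the morphisms between bounded complexes $M,M'$ on $W$ carry a finite decreasing filtration which is compatible with composition. Its first step consists of the morphisms that are zero on cohomology sheaves. Its $p$-th graded piece is a subquotient of $\prod_n\Ext^p_W(H^nM,H^{n-p}M')$. The morphism $\psi|_W$ lies in the $d$-th step, so it is zero by the claim.

The category $\db(W)$ is the Verdier quotient of $\db(X)$ by the complexes supported on $\pi^{-1}(Z)$. Therefore $\psi$ factors through such a complex $C$. The fiber of $F\to C$ then maps to $F$ through $F'$. By Lemma \ref{lem_formal}(2) with $u=1_F$, the object $F$ is a direct summand of an object of $\{F'\}\ast\{C\}$.

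Since $C$ is supported at finitely many closed points and $\pi$ is a local isomorphism, $C$ is a direct summand of $\pi^*\pi_*C$, and $\pi_*C\in\db(Y)$. As $A$ is noetherian of global dimension $d$, we have $\db(Y)=\gen{A}{d+1}$ by \cite[Proposition 3.3]{EL}. Thus $C\in\gen{\OO_X}{d+1}$ and $F\in\gen{\OO_X}{2d+1}$.
\end{proof}

Theorem \ref{mthm} and Proposition \ref{upper} combine to give the main result.

\begin{cor}\label{dim}
One has $2d\le\dim\db(X)$, with equality if $Y$ is a regular affine scheme of dimension $d$.
\end{cor}

\section{Strong generation without separatedness}
In this section $X$ is an arbitrary quasi-compact quasi-separated scheme. We need a version of Definition \ref{def_dim} that allows infinite coproducts but only finitely many shifts.

\begin{dfn}
\begin{enumerate}[\rm(1)]
\item
For $G\in\D(X)$ and $a\ge0$, let $\A_a(G)$ be the class of coproducts of copies of the objects $G[i]$ with $|i|\le a$. Put $\Gen{G}{n}{a}=\smd(\A_a(G)^{\ast n})$.
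\item
Choose $G$ which generates $\perf(X)$ as a thick subcategory; it exists by \cite[Theorem 3.1.1]{BV}. Put $\B(X)=\bigcup_n\Gen{G}{n}{n}$.
\end{enumerate}
\end{dfn}

The classes $\Gen{G}{n}{a}$ are closed under coproducts, so $G'\in\Gen{G}{n}{a}$ implies $\Gen{G'}{m}{b}\subseteq\Gen{G}{mn}{a+b}$. It follows that $\B(X)$ is a thick subcategory independent of $G$. It also follows that an exact functor $\D(X)\to\D(X')$ preserving coproducts and perfect complexes sends $\B(X)$ into $\B(X')$.

Suppose that $X$ is noetherian. For a locally closed subset $W=Z\cap V$, with $Z$ closed and $j:V\to X$ open, put $\Gamma_W=\RG_Z\OO_X\otimes j_*\OO_V$. Locally this is a bounded \v{C}ech complex of flat modules. We use the following standard properties; see \cite{BF}.
\begin{itemize}
\item The object $\Gamma_W$ depends only on $W$. One has $\Gamma_W\otimes\Gamma_{W'}\cong\Gamma_{W\cap W'}$ and $f^*\Gamma_W\cong\Gamma_{f^{-1}(W)}$.
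\item If $W'$ is open in $W$, there is an exact triangle $\Gamma_{W\setminus W'}\to\Gamma_W\to\Gamma_{W'}\to$. It splits if $W'$ is also closed in $W$.
\item If $W$ is contained in an open subscheme $j:U\to X$, then $\Gamma_W\otimes M\cong j_*(\Gamma_W\otimes j^*M)$. If $M$ is supported on a closed subset $Z$, then $\Gamma_Z\otimes M\cong M$.
\end{itemize}

For an affine open subscheme $U$ of a separated scheme $X$, the graph of $U\to X$ is closed. In general this fails, but the graph is still closed near the generic point of any stratum. This is the content of the next lemma.

\begin{lem}\label{lem_split}
Let $X$ be of finite type over a noetherian ring $\Lambda$, and put $P=\mathbb{P}^r_\Lambda$. Let $j:U\to X$ be an open subscheme and $g:U\to P$ a quasi-finite $\Lambda$-morphism. Then there is an exact functor $\Phi:\D(P)\to\D(X)$, preserving coproducts and perfect complexes, with the following property.

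For each $w\in U$ there are a nonempty open subset $W\subseteq U$ of $\overline{\{w\}}$ and a locally closed subset $W'\subseteq P$ such that $\Gamma_W\otimes j_*g^*E$ is a direct summand of $\Phi(\Gamma_{W'}\otimes E)$ for all $E\in\D(P)$.
\end{lem}
\begin{proof}
Let $p$ and $q$ be the projections from $X\times_\Lambda P$ to $X$ and $P$. The graph $\gamma:U\to U\times_\Lambda P$ of $g$ is a section of a smooth separated morphism. Hence it is a regular closed immersion, and $\gamma_*\OO_U$ is perfect. By Thomason's extension theorem \cite[5.2.2]{TT}, there is a perfect complex $T$ on $X\times_\Lambda P$ whose restriction to $U\times_\Lambda P$ is $\gamma_*\OO_U\oplus\gamma_*\OO_U[1]$. Define
\[
\Phi(E)=p_*(T\otimes q^*E).
\]
This functor preserves coproducts and perfect complexes. The support $S$ of $T$ is closed, and it meets $U\times_\Lambda P$ in $\gamma(U)$.

Let $w\in U$ and $w'=g(w)$. The residue field of $\gamma(w)$ is finite over that of $w'$, so $\gamma(w)$ is a closed point of the fiber $q^{-1}(w')$. It is also open in $S\cap q^{-1}(w')$, because $g^{-1}(w')$ is discrete. Consequently the closure $C$ of $\gamma(w)$ is an irreducible component of $S\cap q^{-1}(\overline{\{w'\}})$, and $C\cap q^{-1}(w')=\{\gamma(w)\}$. Let $C'$ be the union of the other components. The closed set
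\[
C_0=C\cap\bigl(C'\cup p^{-1}(X\setminus U)\bigr)
\]
does not meet $q^{-1}(w')$. By Chevalley's theorem, $q(C_0)$ is a constructible subset of $\overline{\{w'\}}$. It misses the generic point, so it is not dense. Put
\[
W'=\overline{\{w'\}}\setminus\overline{q(C_0)},\qquad W=\overline{\{w\}}\cap g^{-1}(W').
\]
Then $C\cap q^{-1}(W')$ equals $\gamma(W)$, and it is open and closed in $S\cap q^{-1}(W')$. It follows that
\[
T\otimes q^*(\Gamma_{W'}\otimes E)\cong\Gamma_{S\cap q^{-1}(W')}\otimes T\otimes q^*E
\]
has $\Gamma_{\gamma(W)}\otimes T\otimes q^*E$ as a direct summand. As $\gamma(W)\subseteq U\times_\Lambda P$, the latter has $(j\times1)_*\gamma_*(\Gamma_W\otimes g^*E)$ as a direct summand. Applying $p_*$ finishes the proof.
\end{proof}

Beilinson's resolution of the diagonal \cite{Bei} shows that every $E\in\D(\mathbb{P}^r_\Lambda)$ with bounded cohomology is an iterated extension of $r+1$ objects $\OO(-i)\otimes_\Lambda M_i$, where $0\le i\le r$ and $M_i$ is a bounded complex of $\Lambda$-modules. Therefore
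\begin{equation}\label{beil}
E\in\B(\mathbb{P}^r_\Lambda)\ \text{ if }\Lambda=\ZZ,\qquad
E\in\Gen{\textstyle\bigoplus_{i=0}^r\OO(-i)}{r+1}{a}\ \text{ for some $a$ if $\Lambda$ is a field}.
\end{equation}

The following theorem was proved by Neeman \cite{Nee21} for separated schemes.

\begin{thm}\label{push}
For every quasi-compact open subscheme $j:U\to X$, one has $j_*\OO_U\in\B(X)$.
\end{thm}
\begin{proof}
By noetherian approximation \cite[Appendix C]{TT}, there is a morphism $f:X\to X_0$ to a scheme of finite type over $\ZZ$ such that $U$ is the preimage of an open subscheme $j_0:U_0\to X_0$. We have $f^*j_{0*}\OO_{U_0}\cong j_*\OO_U$, and $f^*$ sends $\B(X_0)$ into $\B(X)$. So we may assume that $X$ is of finite type over $\ZZ$. In view of the triangle $\Gamma_{X\setminus U}\to\OO_X\to j_*\OO_U\to$, it suffices to show that $\Gamma_Z\in\B(X)$ for every closed subset $Z$.

We use noetherian induction on $Z$. Let $w$ be the generic point of an irreducible component of $Z$. Choose an affine open neighborhood $j':U'\to X$ of $w$ and an immersion $g:U'\to\mathbb{P}^r_\ZZ$. Let $\Phi$, $W$ and $W'$ be given by Lemma \ref{lem_split}. Let $W_1\subseteq W$ be a nonempty subset which is open in $Z$, and put $E=\Gamma_{g(W_1)}$. Then $\Gamma_W\otimes j'_*g^*E\cong\Gamma_{W_1}$, so $\Gamma_{W_1}$ is a direct summand of $\Phi(\Gamma_{W'}\otimes E)$. This object lies in $\B(X)$ by \eqref{beil}. Since $\Gamma_{Z\setminus W_1}\in\B(X)$ by induction, we conclude that $\Gamma_Z\in\B(X)$.
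\end{proof}

Infinite coproducts are removed by the usual compactness argument of \cite{BV,Nee21}, which we include for completeness.

\begin{lem}\label{lem_compact}
Let $\C=\perf(X)$, or let $X$ be noetherian and $\C=\db(X)$. For $G\in\C$ one has $\C\cap\Gen{G}{n}{a}\subseteq\gen{G}{n}$.
\end{lem}
\begin{proof}
Put $\A=\A_a(G)$. It is enough to show that every morphism $u:F\to M$ with $F\in\C$ and $M\in\A^{\ast n}$ factors through an object of $\gen{G}{n}$.

Let $n=1$. The functor $\Hom(F,-)$ commutes with coproducts of complexes that are uniformly bounded below. For $F\in\db(X)$ this follows from approximation by perfect complexes \cite[Theorem 4.1]{LN}. So $u$ factors through a finite subsum.

Let $n>1$, and take an exact triangle $M'\to M\to A\to$ with $M'\in\A^{\ast(n-1)}$ and $A\in\A$. The composite $F\to A$ factors through some $C\in\gen{G}{1}$. Let $F'\in\C$ be the fiber of $F\to C$. Then $F'\to F\to M$ lifts to $M'$, so by induction it factors through an object of $\gen{G}{n-1}$. Now apply Lemma \ref{lem_formal}(2).
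\end{proof}

Following \cite{Nee18}, the category $\D(X)$ is {\em approximable} with respect to a compact generator $G$ and the standard t-structure if, for some $n>0$, two conditions hold.
\begin{enumerate}[\rm(i)]
\item One has $G[n]\in\D(X)^{\le0}$ and $\Hom(G[-n],\D(X)^{\le0})=0$.
\item Every $M\in\D(X)^{\le0}$ receives a morphism from an object of $\Gen{G}{n}{n}$ whose cone lies in $\D(X)^{\le-1}$.
\end{enumerate}

\begin{cor}\label{local}
Let $X$ be a quasi-compact quasi-separated scheme with a cover by quasi-compact open subschemes $X_\lambda$.
\begin{enumerate}[\rm(1)]
\item
The category $\perf(X)$ has a strong generator if and only if every $\perf(X_\lambda)$ has one.
\item
If $X$ is noetherian, then $\db(X)$ has a strong generator if and only if every $\db(X_\lambda)$ has one.
\item
The category $\D(X)$ is approximable.
\end{enumerate}
In particular, a noetherian scheme $X$ of finite dimension is regular if and only if $\perf(X)$ has a strong generator, and $\db(X)$ has a strong generator whenever $X$ is quasi-excellent.
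\end{cor}
\begin{proof}
Let $G$ generate $\perf(X)$. By repeated use of Mayer--Vietoris triangles, $\OO_X$ is an iterated extension of finitely many objects $j_{t*}\OO[n_t]$ with $1\le t\le s$, where each $j_t$ is the inclusion of an affine open subscheme of some $X_\lambda$. Tensoring with any $M\in\D(X)$ gives
\begin{equation}\label{mv}
M\in\{j_{1*}j_1^*M[n_1]\}\ast\cdots\ast\{j_{s*}j_s^*M[n_s]\}.
\end{equation}
By Theorem \ref{push}, there is an $e$ with $j_{t*}\OO\in\Gen{G}{e}{e}$ for all $t$.

(1), (2) Let $\C(-)$ denote $\perf(-)$ or $\db(-)$, respectively. Restriction to a quasi-compact open subscheme is essentially surjective on $\C(-)$ up to direct summands. This gives the ``only if'' parts. For the converse, it provides $G'\in\C(X)$ and $r>0$ such that $j_t^*M\in\gen{j_t^*G'}{r}$ for all $M\in\C(X)$ and all $t$. Hence $j_{t*}j_t^*M\in\gen{G'\otimes j_{t*}\OO}{r}$, while $G'\otimes j_{t*}\OO\in\Gen{G'\otimes G}{e}{e}$. By \eqref{mv}, we get $M\in\Gen{G'\otimes G}{sre}{a}$ for some $a$ depending on $M$. Lemma \ref{lem_compact} now shows that $\C(X)=\gen{G'\otimes G}{sre}$. The last sentence of the corollary follows by applying Theorem \ref{prev}(1) to an affine cover.

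(3) Condition (i) holds for all large $n$, since $G$ is perfect and $X$ has finite cohomological dimension. Call a class $\X$ of objects {\em good} if for every $m$ there is an $n$ such that each object of $\X$ receives a morphism from $\Gen{G}{n}{n}$ with cone in $\D(X)^{\le-m}$. We show that $\D(X)^{\le0}$ is good, which gives (ii).

A complex in nonpositive degrees on an affine scheme is approximated by the brutal truncations of a free resolution. The functor $j_{t*}$ preserves coproducts and has finite cohomological amplitude, and $j_{t*}\OO\in\Gen{G}{e}{e}$. Hence $j_{t*}j_t^*\D(X)^{\le0}[n_t]$ is good. By \eqref{mv}, it remains to see that $\X\ast\Y$ is good if $\X$ and $\Y$ are.

Fix $m$, and let $n'$ be the integer for $\Y$ and $m$. By (i) there is $m'\ge m$ such that all morphisms from $\Gen{G}{n'}{n'}$ to $\D(X)^{\le-m'}[1]$ vanish. Let $n$ be the integer for $\X$ and $m'$. Given an exact triangle $A\to M\to A'\to$ with $A\in\X$ and $A'\in\Y$, choose the corresponding morphisms $E\to A$ and $E'\to A'$. The composite $E'\to A'\to A[1]$ lifts to $E[1]$. By the $3\times3$ lemma, the fiber of the lift maps to $M$ with cone in $\D(X)^{\le-m}$. This fiber belongs to $\Gen{G}{n+n'}{n+n'}$.
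\end{proof}

For smooth schemes over a field, the same splitting gives a bound that depends only on the dimension.

\begin{thm}\label{smooth}
Let $X$ be a smooth scheme of dimension $d$ over a field $k$. Then
\[
\dim\db(X)\le d(d+2).
\]
\end{thm}
\begin{proof}
We may assume that $X$ is connected. Cover it by finitely many affine open subschemes $j_t:U_t\to X$ with \'etale morphisms $g_t:U_t\to\mathbb{P}^d_k$. Let $\Phi_t$ be the functors of Lemma \ref{lem_split}, and put
\[
G=\bigoplus_t\bigoplus_{i=0}^d\Phi_t(\OO(-i))\in\perf(X).
\]
Say that a locally closed subset $W$ is {\em small} if for every $M\in\D(X)$ with bounded cohomology we have $\Gamma_W\otimes M\in\Gen{G}{d+1}{a}$ for some $a$. An open subset $W_1$ of a small set $W$ is small, because $\Gamma_{W_1}\otimes M\cong\Gamma_W\otimes(\Gamma_{W_1}\otimes M)$.

Let $w\in U_t$, and take $W$ and $W'$ as in Lemma \ref{lem_split}. We show that $W$ is small. Given $M$, put $E=g_{t*}j_t^*M$. As $g_t$ is \'etale and separated, its diagonal is open and closed. So $j_t^*M$ is a direct summand of $g_t^*E$ by flat base change. Hence $\Gamma_W\otimes M$ is a direct summand of $\Phi_t(\Gamma_{W'}\otimes E)$, which lies in $\Gen{G}{d+1}{a}$ for some $a$ by \eqref{beil}.

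Apply this to the generic points of a closed subset $Z$, and shrink the resulting sets so that they are open in $Z$ and disjoint. Their union is a small dense open subset of $Z$. We thus obtain closed subsets $X=Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_{d+1}=\emptyset$ with each $Z_c\setminus Z_{c+1}$ small. Every $M\in\db(X)$ is an iterated extension of the $d+1$ objects $\Gamma_{Z_c\setminus Z_{c+1}}\otimes M$. By Lemma \ref{lem_compact}, it belongs to $\gen{G}{(d+1)^2}$.
\end{proof}

\begin{rem}
By Corollary \ref{dim} and Theorem \ref{smooth}, the largest Rouquier dimension of a smooth $d$-dimensional scheme over a given field lies between $2d$ and $d(d+2)$. We do not determine it here.
\end{rem}

\section{Examples}
Throughout this section $k$ is a field. Our first example shows that the value of the Rouquier dimension, unlike its finiteness, cannot be read off from an open cover.

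\begin{ex}
Let $X$ be affine $d$-space over $k$ with three origins. It is a smooth integral scheme of finite type, and $\dim\db(X)=2d$ by Corollary \ref{dim}. The Zariski cover $U_1\sqcup U_2\sqcup U_3\to X$ has a source of Rouquier dimension $d$. So the invariance under \'etale covers proved in \cite{LO} for affine schemes fails in general, with an arbitrarily large discrepancy.
\end{ex}

In dimension one the complexes $F_N$ are line bundles.

\begin{ex}
Let $X$ be the affine line over $k$ with three origins, or $\spec\ZZ$ with one prime tripled. Then $\dim\db(X)=2$. With a uniformizer as the parameter, we have $F_N=\OO_X(No_3-No_2)$. By Theorem \ref{mthm}, no object of $\db(X)$ builds all of these line bundles with a single cone. On the other hand, $X$ has affine diagonal, so a countable family of line bundles builds every object with a single cone by \cite{Ola}. Olander's countable family therefore cannot be replaced by a finite one in this generality.
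\end{ex}

Finally, we give a scheme covered by the results of Section 3 but not by \cite{Nee21,Aoki,Jat}.

\begin{ex}
Glue $\mathbb{A}^2_k$ and its blowup at the origin along the complement of the origin, and call the result $X$. The local ring of the generic point of the exceptional curve dominates the local ring of the origin. Hence any morphism from $X$ to a separated scheme sends these two points to the same point. Their local rings have different dimensions, so $X$ admits no local isomorphism to a separated scheme, and in particular no separator. By Theorem \ref{smooth}, we have $\dim\db(X)\le8$.
\end{ex}

\end{document}
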